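\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,tabularx,algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\ALG}{\operatorname{ALG}}
\newcommand{\RoE}{\operatorname{RoE}}

\title{Short Proofs for Online Network Design\\
with Maximum Delay and Poisson Arrivals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In online network design with maximum delay, a batch of requests pays a
spatial cost plus the wait of its oldest member. For Poisson arrivals of
known rates, Lu proved that the optimal long-run ratio of expectations for
shared services is $e/(e-1)$, and that metric facility location admits a
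deterministic ratio of $3$. We give short, self-contained proofs of both
theorems, with smaller additive terms.

For facility location we use a different algorithm. A request marks its
nearest facility for batching when its current service cost exceeds a
linear function of its arrival time. The algorithm has no initialization
phase and does not need the rates. Its analysis uses no static proxy
problem, auxiliary Poisson sample, or insertion formula. For shared
services, optimality of $e/(e-1)$ reduces to a ski-rental calculation on
one interarrival gap.
\end{abstract}

\section{Introduction}
Consider a carrier deciding which of its depots should run on a timetable.
A timetabled depot collects orders and dispatches them together. If only
the oldest order in a dispatch is charged for waiting, then a sparse
timetable costs about one per unit time, however many orders it handles.
An order far from every such depot must travel a long way or be dispatched
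alone. The carrier competes with a planner who sees all orders in advance
and can choose a new depot for each dispatch.

Lu~\cite{lu} studied this problem under Poisson arrivals, together with a
general class of shared services. The facility algorithm in that paper
rescales observed gaps into exponential radii, packs the resulting balls
greedily, and converts the packing into an assignment. Its analysis passes
through a static location problem and a second Poisson process. However,
the arrivals already supply exponential variables with the right rates,
and they come in sorted order. This raises a question.
\begin{quote}\itshape
Can the depots be chosen directly from the arrival times, with an analysis
that only asks whether an interval contains a request?
\end{quote}

\subsection{Our contributions}
We reprove both principal theorems of~\cite{lu} in full generality. No
result of that paper is used in the proofs.
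\begin{itemize}
\item \textbf{Facility location by one threshold test.}
Theorem~\ref{thm:facility} gives the deterministic factor $3$ of
\cite[Theorem~8.1]{lu}, using a simpler algorithm and three short lemmas.
The finite-horizon bound is the original one with its initialization term
deleted, and the arrival rates may be unknown.
\item \textbf{The sharp factor for shared services.}
Theorem~\ref{thm:shared} recovers \cite[Theorem~6.2]{lu}. We keep Lu's
policy and interval certificate, but remove the boundary loss. The main
simplification is in the proof that no online policy does better.
\end{itemize}
Table~\ref{tab:steps} compares the arguments.

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabularx}{\textwidth}{@{}lXX@{}}
\toprule
\textbf{Model}&\textbf{Step in \cite{lu}}&\textbf{Here}\\
\midrule
Facility&Static proxy and its reformulation&Not needed\\
&Initialization and the law of the scaled gaps&Not needed\\
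&Auxiliary sample and its equivalence to the algorithm&Not needed\\
&Poisson insertion and a tail integral&$ze^{-z}\le1-e^{-z}$\\
&Time slices, then subadditivity and a limit&Time slices, averaged exactly\\
\midrule
Shared&Reduction to full clearing, then compensation for predictable
processes&One charge per request, of conditional mean $1$\\
\bottomrule
\end{tabularx}
\caption{Steps of the earlier proofs and their replacements.}
\label{tab:steps}
\end{table}

\subsection{Our techniques}
\paragraph{Leave one type out.}
Once all other streams are fixed, a type selects a facility exactly when
it has an arrival in a certain window. The length of the same window
bounds what its requests pay if it selects nothing. A long window is
rarely empty, so this payment can be charged to the probability of
selection.

\paragraph{Replay the algorithm to price the requests.}
We translate the streams in time and run the same algorithm again. The
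price of a request is its distance to the nearest facility plus the
measure of the translations in which it selects a facility. No batch
costs less than the prices of its members. Every replay has the law of
the real run, so the expected total price is known at every horizon.

\paragraph{Charge each gap separately.}
At one location, a request either waits until the next arrival or is the
youngest member of its batch. At the critical load, the expected charge
for these two alternatives is the same for every policy.

\subsection{Related work}
\paragraph{Maximum delay and stochastic arrivals.}
The per-batch maximum goes back to Dooly, Goldman, and Scott~\cite{dgs}.
For adversarial arrivals and subadditive service costs, Lu, Ren, and
Liu~\cite{lrl} obtain the optimal factors $2$ (deterministic) and
$e/(e-1)$ (randomized). The cost of serving a batch at a single facility
need not be subadditive. Mari et al.~\cite{mprs} use the ratio of
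expectations for aggregation with additive delay and Poisson arrivals.

The closest work is~\cite{lu}, which contains the only earlier proofs of
the two theorems that we know. Besides its shared-service upper bound, we
borrow three of its facility ideas: ordering balls by radius plus
nearest-facility distance, charging time slices of disjoint balls to
offline batches, and using timetables with linearly growing gaps.

\paragraph{Facility location without delay.}
Greedy selection of separated balls is familiar from Mettu and
Plaxton~\cite{mp}, and distance-based online opening from
Meyerson~\cite{meyerson}. In the random-order model, Huang and
Jiang~\cite{hj} open a facility when the current distance passes a
threshold that grows with arrival time. Peng and Tang~\cite{pt} use such
thresholds with candidate sites. They also fix other requests and observe
that the arrival ranks triggering an opening form an initial interval.
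Our test and our window are Poisson counterparts of these ideas.

\paragraph{Ski rental.}
Exponential durations are the classical source of $e/(e-1)$ lower bounds
for rent-or-buy problems; see Karlin et al.~\cite{kmmo} and
Seiden~\cite{seiden}. Our sharpness proof applies that calculation once
per request.

\subsection{Organization}
Section~\ref{sec:model} gives the model, and Section~\ref{sec:one}
illustrates the facility rule at one location. Sections~\ref{sec:shared}
and~\ref{sec:facility} prove the two theorems.

\section{Model and basic Poisson facts}\label{sec:model}
\subsection{Requests and batches}
Request $i$ has a type $x_i$ in a finite set $X$ and an arrival time
$a_i$. Serving a nonempty batch $B$ of pending requests at time $t$, by
an action of spatial cost $C\ge0$, costs $C+t-\min_{i\in B}a_i$. A
schedule pays the sum of its batch costs, and nothing bought for one batch
is kept for another. Throughout we assume the \emph{singleton condition}:
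one request of type $x$ can be served alone at a finite spatial cost
$s_x$, and every batch containing that type has $C\ge s_x$.

\subsection{Arrivals and the comparison}
The types arrive in independent Poisson streams of rates $\lambda_x$.
Let $m$ be the number of positive rates, and put $L=\sum_x\lambda_xs_x$.
The input $I_T$ consists of the arrivals in $[0,T]$. An online algorithm
is not told $T$ and must serve all of $I_T$. Its cost $\ALG_T$ includes
everything paid after time $T$. With $\OPT_T$ the unrestricted offline
optimum, set
\[
 \RoE(\ALG)=\limsup_{T\to\infty}\frac{\E[\ALG_T]}{\E[\OPT_T]}.
\]
If $L=0$, immediate service is free and no ratio is defined.

\subsection{The facts used below}
In a stream of rate $\lambda$, the count in an interval of length $\theta$
is Poisson with mean $\lambda\theta$, and disjoint intervals are
independent. The gaps between arrivals are independent exponentials.
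Translating a stream on the whole real line preserves its law. We also
use
\begin{align}
 1-e^{-u}&\ge\frac uv\,(1-e^{-v})
   &&(0\le u\le v,\ v>0),\label{eq:concave}\\
 ze^{-z}&\le1-e^{-z}&&(z\ge0).\label{eq:void}
\end{align}
The first inequality is concavity, and the second is $1+z\le e^z$.

\section{Facilities: the rule at one location}\label{sec:one}
Suppose that requests of rate $\lambda$ appear at a facility of opening
cost $c$. If some request arrives before time $c/2$, use a timetable with
growing gaps from then on. Its long-run cost rate is at most one.
Otherwise serve every request on arrival, at cost rate $\lambda c$. With
$z=\lambda c/2$, the expected rate is at most
\[
 (1-e^{-z})+2ze^{-z}\le3(1-e^{-z})
\]
by~\eqref{eq:void}. This is three times the probability of adopting the
timetable, and that probability is at most the offline rate
(Lemma~\ref{lem:cover}). Section~\ref{sec:facility} makes the same two
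comparisons in a general metric.

\section{The sharp factor for shared services}\label{sec:shared}
A \emph{shared service} satisfies the singleton condition and has a
universal action, which serves any multiset of requests at spatial cost at
most $M<\infty$. For multi-root or pair aggregation on a tree, buying the
whole tree (and a root, if required) is such an action. Let
$\rho=e/(e-1)$, and assume in this section that $L>0$.

\subsection{The offline lower bound}
\begin{lemma}[Coverage]\label{lem:cover}
Under the singleton condition alone, $\E[\OPT_T]\ge(1-e^{-L})T$ for every
$T>0$.
\end{lemma}
\begin{proof}
Give each $i\in I_T$ the interval $[a_i,a_i+s_{x_i}]$. For a batch with
first arrival $a$, service time $t$, and spatial cost $C$, these intervals
lie in $[a,t+C]$, whose length is the batch cost. So $\OPT_T$ is at least
the measure of the union of all the intervals.

The number of intervals containing $\tau$ is Poisson with mean
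$u(\tau)=\sum_x\lambda_x\,|[\tau-s_x,\tau]\cap[0,T]|$. Since $u\le L$ and
$\int_{\mathbb R}u=LT$, inequality~\eqref{eq:concave} gives
\[
 \E[\OPT_T]\ge\int_{\mathbb R}\bigl(1-e^{-u(\tau)}\bigr)\,d\tau
 \ge\frac{1-e^{-L}}{L}\cdot LT.\qedhere
\]
\end{proof}

\subsection{The policy and its guarantee}
The policy is that of~\cite{lu}. If $L\le1$, serve each request alone on
arrival. If $L>1$, define $0<H<\infty$ by $1+M/H=\rho(1-e^{-L})$, and use
the universal action at each multiple of $H$ at which requests are
pending.

\begin{theorem}[Shared services]\label{thm:shared}
This deterministic policy has $\RoE\le e/(e-1)$. For every $T>0$:
\begin{itemize}
\item if $L\le1$, no request waits and $\E[\ALG_T]\le\rho\,\E[\OPT_T]$;
\item if $L>1$, no request waits longer than $H$ and
$\E[\ALG_T]\le\rho\,\E[\OPT_T]+M+H$.
\end{itemize}
On some instance with one type, every online algorithm, deterministic or
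randomized, has $\RoE\ge e/(e-1)$.
\end{theorem}
\begin{proof}[Proof of the upper bound]
If $L\le1$, the expected cost is $LT\le\rho(1-e^{-L})T$,
by~\eqref{eq:concave} with $v=1$. If $L>1$, the cost is at most
$(T/H+1)(M+H)=\rho(1-e^{-L})T+M+H$. Apply Lemma~\ref{lem:cover}.
\end{proof}

\subsection{Sharpness}
\begin{proof}[Proof of the lower bound]
Take one type of rate $1$, and let every service have spatial cost $1$.
Let $a_1<a_2<\cdots$ be the infinite stream. The gap $g_i=a_{i+1}-a_i$ is
exponential with mean $1$ and independent of $a_1,\ldots,a_i$.

Offline, cut $I_T$ at every gap longer than $1$ and serve each piece at
its last arrival. This costs at most $1+\sum_{a_i\le T}\min\{g_i,1\}$, so
$\E[\OPT_T]\le1+(1-e^{-1})T$.

Now fix an online algorithm and its random seed. Let $w_i$ be the wait of
request $i$ when the input is just $a_1,\ldots,a_i$. By causality, on any
$I_T$ containing $i$, this request is pending throughout
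$[a_i,a_i+\min\{w_i,g_i\})$. These intervals are disjoint, so the delay of
a batch is at least their total length over its members. Moreover, if
$w_i<g_i$, then $i$ is served before the next arrival and is the youngest
member of its batch. Each batch has only one youngest member. Therefore
\[
 \ALG_T\ge\sum_{a_i\le T}
   \bigl(\min\{w_i,g_i\}+\mathbf 1\{w_i<g_i\}\bigr).
\]
Given $a_1,\ldots,a_i$, the term in parentheses has mean
$(1-e^{-w_i})+e^{-w_i}=1$. Hence $\E[\ALG_T]\ge\E|I_T|=T$ for every seed,
and $\RoE\ge1/(1-e^{-1})$.
\end{proof}

\section{The facility guarantee}\label{sec:facility}
\subsection{The facility model and the theorem}
Let $d$ be a metric on $X\cup F$, where $F$ is a finite nonempty set of
facilities with opening costs $c_f\ge0$. A batch $B$ is served at one
facility $f$, at spatial cost $c_f+\sum_{i\in B}d(x_i,f)$. The singleton
condition holds with $s_x=\min_f\{c_f+d(x,f)\}$. Fix a facility $n(x)$
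nearest to $x$, and write
\[
 b_x=d(x,n(x)),\qquad B_0=\sum_x\lambda_xb_x,\qquad
 \Gamma(T)=2\sum_{f\in F}\bigl(\sqrt{2c_fT}+c_f\bigr).
\]

\begin{theorem}[Facility location]\label{thm:facility}
Algorithm~\ref{alg} is deterministic, does not use the arrival rates, and
satisfies
\[
 \E[\ALG_T]\le3\,\E[\OPT_T]+\Gamma(T)\qquad\text{for every }T>0.
\]
In particular, $\RoE\le3$ whenever $L>0$. Its assignment of types is fixed
from time $2\max_xs_x$ on. That assignment is computed from at most $m$
observed arrival times in $O(|X||F|)$ operations, and each request takes
$O(1)$ further operations.
\end{theorem}
The bound in~\cite{lu} is the same with the additional term $mL/\Lambda$,
where $\Lambda=\sum_x\lambda_x$.

\subsection{The algorithm}
The algorithm keeps a growing set $S\subseteq F$ of \emph{hubs}, initially
empty. At any moment, let
\[
 D_x=\min\{s_x,d(x,S)\},\qquad\text{where }d(x,\varnothing)=\infty.
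\]
Simultaneous arrivals have probability zero, and we process them in a
fixed order of types.

\begin{algorithm}[ht]
\caption{Choosing hubs from arrival times}\label{alg}
\begin{algorithmic}[1]
\Statex \textbf{When a request of type $x$ arrives at time $t$:}
\If{$t<2b_x$}
  \State Queue it at $n(x)$. \Comment{the request is \emph{early}}
\Else
  \State If $D_x>2t-b_x$, add $n(x)$ to $S$.\label{line:test}
    \Comment{if so, it is a \emph{founder}}
  \State Queue it at a nearest hub if $d(x,S)<s_x$; otherwise serve it
    alone now, at cost $s_x$.\label{line:route}
\EndIf
\Statex \textbf{For each $f$, at the times
  $c_f\bigl(1+j(j-1)/2\bigr)$, $j=1,2,\ldots$:}
\State Serve the queue at $f$ if it is nonempty. (If $c_f=0$, serve
  queued requests on arrival.)
\end{algorithmic}
\end{algorithm}

A founder makes $D_x=b_x$. Hence $D_x\le2t-b_x$ after
line~\ref{line:test}, whatever the outcome of the test, and this
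inequality persists as $t$ grows. So \emph{only the first non-early
request of a type can be a founder}. Let $K\le m$ be the number of
founders when the algorithm runs on the infinite streams. The run on
$I_T$ agrees with that run up to time $T$, so it has at most $K$ hubs.

Define the \emph{charge} $q_i$ of a request of type $x$ to be $3b_x$ if it
is early, and otherwise the value of $D_x$ at line~\ref{line:route}.

\subsection{Leaving one type out}
\begin{lemma}[Charges]\label{lem:charges}
$\E\bigl[\sum_{i\in I_T}q_i\bigr]\le3TB_0+2T\,\E[K]$.
\end{lemma}
\begin{proof}
Fix $x$ and condition on all other streams. Run the algorithm on those
streams alone, and let $D(t)$ be the value of $D_x$ after the arrivals in
$[0,t]$. This function is bounded, nonincreasing, and right-continuous.
Hence there is a least $\theta\ge0$ with
\[
 D(2b_x+\theta)\le3b_x+2\theta.
\]
For $t\ge2b_x$, we have $D(t)>2t-b_x$ exactly when $t$ lies in the window
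$W=[2b_x,2b_x+\theta)$. Only founders change $S$, so the real run has the
same hubs as this run until type $x$ has a founder.

If a type-$x$ request arrives in $W$, the first such request is a founder,
and every type-$x$ charge is at most $3b_x$. Otherwise type $x$ has no
founder, and every type-$x$ charge is at most $3b_x+2\theta$. The second
case has probability $e^{-\lambda_x\theta}$. Given that case, the expected
number of type-$x$ requests in $I_T$ is
$\lambda_x|[0,T]\setminus W|\le\lambda_xT$. By~\eqref{eq:void}, the
expected total charge of type $x$ is therefore at most
\[
 3b_x\lambda_xT+2T\lambda_x\theta e^{-\lambda_x\theta}
 \le3b_x\lambda_xT+2T\bigl(1-e^{-\lambda_x\theta}\bigr).
\]
The last factor is the probability that type $x$ has a founder. Remove the
conditioning and sum over $x$.
\end{proof}

\subsection{The offline certificate}
\begin{lemma}[Replays]\label{lem:offline}
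$\E[\OPT_T]\ge TB_0+T\,\E[K]$.
\end{lemma}
\begin{proof}
\emph{Balls.} On any input, give a founder of type $x$ arriving at time
$t$ the radius $r=t-b_x$ and the ball $\{f\in F:d(x,f)\le r\}$. Since
$t\ge2b_x$ and $s_x\ge D_x>2t-b_x=2r+b_x$, we have $b_x\le r<s_x$.
The balls of different founders are disjoint. Indeed, suppose this ball
meets that of an earlier founder, of type $y$, radius $r'$, and arrival
time $r'+b_y\le t$. Then
\[
 D_x\le d(x,n(y))\le r+r'+b_y\le r+t=2t-b_x,
\]
so the later request would have failed the test.

\emph{Prices.} Extend the Poisson streams to all of $\mathbb R$. For
$\tau\in\mathbb R$, let \emph{replay $\tau$} be the run of the algorithm in
which each request $i$ arrives at time $a_i+s_{x_i}+b_{x_i}-\tau$, with
negative times discarded. If $i$ is a founder in replay $\tau$, its radius
there is
\[
 r_i(\tau)=a_i+s_{x_i}-\tau.
\]
Let $R_i$ be the set of such $\tau$, and give $i$ the price
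$b_{x_i}+|R_i|$. A replay's founders are determined by finitely many
comparisons involving one arrival per type, so all sets and sums below are
measurable.

Consider a batch with first arrival $a$, served at $f$ at time $t$. For
each member $i$, split $R_i$ into two parts.
\begin{itemize}
\item The part where $b_{x_i}\le r_i(\tau)<d(x_i,f)$ has measure at most
$d(x_i,f)-b_{x_i}$.
\item On the other part, $d(x_i,f)\le r_i(\tau)<s_{x_i}$. As
$s_{x_i}\le c_f+d(x_i,f)$, this gives $a_i<\tau\le a_i+c_f$, so the part
lies in $[a,t+c_f]$. These parts are disjoint for different members,
because at most one ball in each replay contains $f$.
\end{itemize}
The members' prices thus sum to at most $\sum_id(x_i,f)+c_f+t-a$, which is
the cost of the batch. Consequently
$\OPT_T\ge\sum_{i\in I_T}(b_{x_i}+|R_i|)$.

\emph{Averaging.} The terms $b_{x_i}$ have expected sum $TB_0$. Let
$P_\tau$ be the set of (type, radius) pairs of the founders in replay
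$\tau$, and let $P$ be that set for the real infinite run. A replay
translates each stream by a constant, so $P_\tau$ has the law of $P$. The
request behind $(x,r)\in P_\tau$ has real arrival time $\tau+r-s_x$. By
Tonelli's theorem,
\[
 \E\Bigl[\sum_{i\in I_T}|R_i|\Bigr]
 =\int_{\mathbb R}\E\Bigl[\sum_{(x,r)\in P}
    \mathbf 1\{0\le\tau+r-s_x\le T\}\Bigr]\,d\tau
 =T\,\E[K].\qedhere
\]
\end{proof}

\subsection{Timetables and completion}
\begin{lemma}[Timetables]\label{lem:calendar}
For every realization, $\ALG_T\le\sum_{i\in I_T}q_i+TK+\Gamma(T)$.
\end{lemma}
\begin{proof}
The charges pay for all singleton services and all connections, and each
early request has $2b_{x_i}$ left over. It remains to pay for openings and
delay at each queue with $c=c_f>0$.

Let $t_j=c(1+j(j-1)/2)$ for $j\ge1$, and $t_0=0$. The gaps
$\ell_j=t_j-t_{j-1}$ are $c,c,2c,3c,\ldots$, so $\ell_j\le t_{j-1}$ for
$j\ge2$. Let $J$ be the first index with $t_J\ge T$. Every queued request
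is served by time $t_J$, with at most $J$ openings.

If $f$ becomes a hub, its total delay is at most $t_J\le T+\ell_J$.
Otherwise it receives only early requests. The batch at $t_1$ then has
delay at most $c\le\ell_J$. A batch at $t_j$ with $j\ge2$ has delay at most
$\ell_j\le t_{j-1}\le a_i<2b_{x_i}$ for any of its members $i$, whose
leftover charge pays for it.

Apart from $T$ for each hub, the unpaid cost at $f$ is thus at most
$cJ+\ell_J$. This equals $2c$ if $J=1$. If $J\ge2$, then
$T>t_{J-1}\ge c(J-3/2)^2/2$, and so
$cJ+\ell_J=c(2J-1)\le2\sqrt{2cT}+2c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:facility}]
Lemmas~\ref{lem:calendar}, \ref{lem:charges}, and~\ref{lem:offline} give
\[
 \E[\ALG_T]\le3TB_0+3T\,\E[K]+\Gamma(T)\le3\,\E[\OPT_T]+\Gamma(T).
\]
If $L>0$, the expected optimum grows linearly by Lemma~\ref{lem:cover},
whereas $\Gamma(T)=o(T)$. Hence $\RoE\le3$.

Founders and early requests of type $x$ arrive before time $2s_x$, and the
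hubs depend only on the first non-early arrival of each type. Computing
$b_x$, $n(x)$, and the cheapest singleton services takes $O(|X||F|)$
operations. Each of the at most $|F|$ additions to $S$ takes $O(|X|)$
operations to update $D_x$ and the nearest hub of every type. With these
values stored, a request is handled in constant time.
\end{proof}

The bounded-wait result \cite[Corollary~8.7]{lu} also holds without rates
or an initialization term.

\begin{corollary}
Fix $\varepsilon>0$, and serve the queue at $f$ at the multiples of
$h_f=c_f/\varepsilon$ instead. No request waits longer than
$\max_fc_f/\varepsilon$, and for every $T>0$,
\[
 \E[\ALG_T]\le3(1+\varepsilon)\,\E[\OPT_T]
   +(1+\varepsilon^{-1})\sum_{f\in F}c_f.
\]
\end{corollary}
\begin{proof}
Hubs and charges are unchanged. Opening and delay cost at most
$(1+\varepsilon)h_f=(1+\varepsilon^{-1})c_f$ per batch at $f$. If
$c_f>0$, a hub has at most $T/h_f+1$ batches. At any other facility, a
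batch served after time $h_f$ contains an early request with
$2b_{x_i}>h_f$. Hence
$\ALG_T\le(1+\varepsilon)\bigl(\sum_{i\in I_T}q_i+TK+\sum_fh_f\bigr)$.
Apply Lemmas~\ref{lem:charges} and~\ref{lem:offline}.
\end{proof}

\paragraph{Fixing the assignment after exactly $m$ requests.}
Our assignment settles by a fixed time, while that of~\cite{lu} settles
after $m$ requests. When the rates are known, Lu's initialization gives
our rule this property too. Serve the first $m$ requests alone, at
expected cost at most $mL/\Lambda$. Rescale their $m$ gaps, which are
independent exponentials of rate $\Lambda$, into variables $E_x$ of rates
$\lambda_x$. Choose $S$ by applying line~\ref{line:test} to one fictitious
request of each positive-rate type, in increasing order of the times
$2b_x+E_x$. Route all later real requests by line~\ref{line:route}.

The fictitious times have the law of the first non-early arrivals, so $K$
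and the final values $D_x$ keep their laws. The two cases in the proof of
Lemma~\ref{lem:charges} give $\sum_x\lambda_x\E[D_x]\le3B_0+2\E[K]$. The
streams restart independently after the $m$th request, so the later
charges have expected sum at most $T\sum_x\lambda_x\E[D_x]$.
Lemmas~\ref{lem:offline} and~\ref{lem:calendar} now give exactly the
original bound $3\E[\OPT_T]+mL/\Lambda+\Gamma(T)$, with
$O(|X||F|+|X|\log|X|)$ operations.

\section*{Declaration of AI use}
This paper, including its proofs, was written by an AI model (Claude).

\end{document}
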